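# The essential norm of a Toeplitz operator on $H^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the essential norm of every Toeplitz operator with continuous symbol on $H^p$, $1<p<\infty$. It is the value of a Nehari-type problem of best approximation by bounded analytic functions. We deduce the sharp bound in terms of the supremum norm of the symbol and describe the cases of equality. We also prove that the optimal constant in the bounded compact approximation property of $H^p$ is the norm of the backward shift, and we extend the Shargorodsky–Sharia inequality from conditional expectations to all positive semidefinite Markov operators.

## 1. Introduction

Let $m$ be normalised Lebesgue measure on the unit circle $\mathbb T$, and let $P_+$ be the Riesz projection. For $a\in L^\infty$, the Toeplitz operator $T(a)f=P_+(af)$ is bounded on $H^p$, $1<p<\infty$. Its *essential norm* $\|T(a)\|_{e,p}$ is its distance to the compact operators. Write $Ef=\int f\,dm$, $H^p_0=\{f\in H^p:f(0)=0\}$, and
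$$b_p=\|I-E\|_{H^p\to H^p}.$$
Thus $b_p$ is the norm of the backward shift. The Poisson and Fejér convolution operators are denoted by $P_r$ and $F_n$.

### Previous results

Böttcher, Krupnik and Silbermann [4] asked in 1988 whether $\|T(a)\|_{e,p}=\|a\|_\infty$ for continuous $a$. Shargorodsky [13] showed that the answer is negative, since $\|T(\bar z)\|_{e,p}=b_p>1$ for $p\ne2$. The best known general estimate, from [13] and [8] (see also [11]), is
$$\|a\|_\infty\le\|T(a)\|_{e,p}\le\min\Big\{2^{|1-2/p|},\frac1{\sin(\pi/p)}\Big\}\|a\|_\infty,\qquad a\in C(\mathbb T)+H^\infty .$$

This problem led to the study of two constants of a Banach space $X$. The first, $M(X)$, is the infimum of those $\Lambda$ for which there is a net of compact operators with $\|I-K_\alpha\|\le\Lambda$ and $K_\alpha\to I$ strongly. The second, $M^*(X)$, is defined with $K_\alpha^*\to I$ strongly instead.

Shargorodsky and Sharia [14] proved that $\|I-\mathbf E^{\mathcal G}\|_{L^p\to L^p}\le C_p$ for every conditional expectation $\mathbf E^{\mathcal G}$, and that $M(L^p)=C_p$. Here
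$$C_p=\|I-E\|_{L^p\to L^p}=\max_{0<\alpha<1}\big(\alpha^{p-1}+(1-\alpha)^{p-1}\big)^{1/p}\big(\alpha^{q-1}+(1-\alpha)^{q-1}\big)^{1/q}$$
is Franchetti's constant [7], and $q=p/(p-1)$.

For Hardy spaces, the known bound was $M(H^p),M^*(H^p)\le2^{|1-2/p|}$ [13]. Karlovych and Shargorodsky [10, Problems 5.2 and 5.5] asked for these two constants, whether $M(H^p)=b_p$, and for the norms of $I-P_r$ and $I-F_n$ on $L^p$ and $H^p$.

It is known that $b_1=2/\sqrt3$ [5] and $b_4^4=(1+\sqrt5)/2$ [3]. For general $p$, the extremal functions for $b_p$ are described in [2] through an obstacle problem.

### New results

Define a norm on $\mathbb C^2$ by
$$N_p(s,t)=\|s(I-E)+tE\|_{H^p\to H^p}.$$
For $a\in L^\infty$, put
$$\nu_p(a)=\min_{h\in H^\infty}\ \operatorname*{ess\,sup}_{\zeta\in\mathbb T}N_p\big(a(\zeta),h(\zeta)\big),\qquad \mu_p(a)=\lim_{n\to\infty}\big\|T(a)|_{z^nH^p}\big\|.$$
The limit is monotone. The minimum is attained, for any norm on $\mathbb C^2$, because a minimising sequence is bounded in $H^\infty$ and so has convex combinations converging almost everywhere.

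**Theorem A.** *Let $1<p<\infty$. For every $a\in C(\mathbb T)+H^\infty$,*
$$\|T(a)\|_{e,p}=\min_{h\in H^\infty}\ \operatorname*{ess\,sup}_{\zeta\in\mathbb T}N_p\big(a(\zeta),h(\zeta)\big).$$
*For every $a\in L^\infty$, one has $\|T(a)\|_{e,p}=\max\{\nu_p(a),\mu_p(a)\}$.*

Since $N_2(s,t)=\max\{|s|,|t|\}$, the case $p=2$ is the classical formula. For $p=4$ we show that $N_4(s,t)\le1$ if and only if $|s|,|t|\le1$ and
$$\Big(2|s|^2|s-t|^2-\big|1-|s|^2\bar st\big|^2\Big)_+^2\le(1-|t|^4)(1-|s|^4)^3,\tag{1}$$
where $x_+=\max\{x,0\}$.

The next theorem identifies the symbols for which the question in [4] has a positive answer, and the continuous symbols for which the equality fails by the largest factor.

**Theorem B.** *Let $a\in C(\mathbb T)+H^\infty$ with $\|a\|_\infty=1$. All exponents below lie in $(1,\infty)$.*

*(a) One has $\|T(a)\|_{e,p}\le b_p$. If $a$ is continuous and $p\ne2$, equality holds if and only if $|a|\equiv1$ and $a$ has negative winding number.*

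*(b) The following are equivalent:*

- *(i) $\|T(a)\|_{e,p}=1$ for some $p\neq2$;*
- *(ii) $\|T(a)\|_{e,p}=1$ for all $p$ in a neighbourhood of $2$;*
- *(iii) there are $h\in H^\infty$ and $L\ge1$ such that $\|h\|_\infty\le1$ and $|a-h|\le L(1-|a|)$ a.e.*

*(c) One has $\|T(a)\|_{e,p}=1$ for all $p$ if and only if (iii) holds with $L=1$.*

**Theorem C.** *For $1\le p<\infty$ and $0\le r<1$,*
$$M(H^p)=\|I-P_r\|_{H^p\to H^p}=b_p ,$$
*and $M^*(H^p)=b_p$ if $p>1$. In particular, $M(H^1)=2/\sqrt3$ and $M(H^4)^4=(1+\sqrt5)/2$. Moreover, $\|I-F_n\|_{H^1\to H^1}=2/\sqrt3$ for every $n\ge0$.*

A *Markov operator* on a probability space is a linear operator that preserves nonnegative functions and fixes the constants.

**Theorem D.** *Let $S$ be a Markov operator that is self-adjoint and positive semidefinite on $L^2$. Then $\|I-S\|_{L^p\to L^p}\le C_p$ for $1<p<\infty$. On the circle,*
$$\|I-F_n\|_{L^p\to L^p}=\|I-P_r\|_{L^p\to L^p}=C_p\qquad(n\ge0,\ 0\le r<1).$$

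Some questions remain. We give no closed form for $N_p$ when $p\ne2,4$, and we do not evaluate $\mu_p(a)$ for general discontinuous symbols. We also leave open the norm of $I-F_n$ on $H^p$ for $1<p<\infty$, $p\ne2$.

Until Section 6 we assume $1<p<\infty$. Unlabelled norms of functions are $L^p$ norms.

## 2. Bounded sequences in $H^p$

Call a bounded sequence $(f_n)$ in $L^p$ *diffuse* if $(|f_n|^p)$ is uniformly integrable. Call it *concentrating* if $f_n\to0$ in measure. Concentrating sequences are weakly null.

**Lemma 1.** *Let $a\in L^\infty$.*

1. *If $(e_n)$ is diffuse and $(d_n)$ is concentrating, then $\|e_n+d_n\|^p=\|e_n\|^p+\|d_n\|^p+o(1)$.*
2. *Both classes are preserved by $P_+$ and by multiplication by $a$.*
3. *Every bounded sequence in $H^p$ has a subsequence of the form $e_n+d_n$, where $e_n,d_n\in H^p$, $(e_n)$ is diffuse and $(d_n)$ is concentrating.*
4. *If $(e_n)\subset H^p$ is diffuse and weakly null, then $\|T(a)e_n-ae_n\|\to0$.*
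5. *If $(v_n)\subset H^p$ is weakly null, then $\|T(a)v_n\|\le\mu_p(a)\|v_n\|+o(1)$.*

*Proof.* (1) Choose $\delta_n\to0$ so that the sets $D_n=\{|d_n|>\delta_n\}$ satisfy $m(D_n)\to0$. Then $e_n1_{D_n}$ and $d_n1_{D_n^c}$ tend to zero in norm. The remaining parts have disjoint supports.

(2) Fix $1<p_0<p$. A bounded sequence in $L^p$ is concentrating exactly when it tends to zero in $L^{p_0}$. It is diffuse exactly when, for every $\varepsilon>0$, it lies within $L^p$-distance $\varepsilon$ of a sequence bounded in $L^{2p}$. Both operators are bounded on $L^{p_0}$, $L^p$ and $L^{2p}$.

(3) The Kadec–Pełczyński subsequence splitting lemma [1, §5.2] says that a bounded sequence in $L^1$ has a subsequence that becomes uniformly integrable after its terms are set to zero on suitable sets of measure tending to zero. Apply it to the $p$-th powers of the moduli. This gives the decomposition in $L^p$. Now apply $P_+$ and use (2).

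(4) If $a$ is a trigonometric polynomial, the map $f\mapsto af-T(a)f$ has finite rank on $H^p$, and the claim follows. In general, the functions $F_ka$ are uniformly bounded and tend to $a$ in measure. Hence $\sup_n\|(a-F_ka)e_n\|\to0$ as $k\to\infty$, which reduces the claim to the polynomial case.

(5) For fixed $k$, the first $k$ Taylor coefficients of $v_n$ tend to zero. Thus $\|T(a)v_n\|\le\|T(a)|_{z^kH^p}\|\,\|v_n\|+o(1)$. Let $k\to\infty$. ∎

## 3. The upper bound in Theorem A

We first transport the inequality defining $N_p$ to other points of the disc and average it.

**Lemma 2.** *Let $a,h\in L^\infty$ satisfy $N_p(a,h)\le\Lambda$ a.e. Then for $f\in H^p$ and $0\le r<1$,*
$$\big\|(P_ra)f+P_r\big((h-a)P_rf\big)\big\|\le\Lambda\|f\|.$$
*This also holds for $p=1$.*

*Proof.* The kernel $k(\zeta,\eta)=(1-r^2)/|\zeta-r\eta|^2$ is symmetric on $\mathbb T^2$ and has integral $1$ in each variable. Fix $\eta$, and compose $f$ with a disc automorphism that sends $0$ to $r\eta$. The definition of $N_p(a(\eta),h(\eta))$ gives, for a.e. $\eta$,
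$$\int\big|a(\eta)f(\zeta)+(h-a)(\eta)f(r\eta)\big|^pk(\zeta,\eta)\,dm(\zeta)\le\Lambda^p\int|f(\zeta)|^pk(\zeta,\eta)\,dm(\zeta).$$
Integrate in $\eta$. The right side becomes $\Lambda^p\|f\|^p$. On the left, apply Jensen's inequality for the probability measure $k(\zeta,\eta)\,dm(\eta)$, with $\zeta$ fixed. ∎

Now fix $a\in L^\infty$, put $\Lambda=\max\{\nu_p(a),\mu_p(a)\}$, and choose $h\in H^\infty$ with $N_p(a,h)\le\Lambda$ a.e.

**Lemma 3.** *If $\|f_n\|\le1$ and $f_n\to u$ weakly in $H^p$, then*
$$\limsup_n\|T(a)(f_n-u)+hu\|\le\Lambda .$$

*Proof.* Pass to a subsequence along which the upper limit is a limit and $f_n-u=e_n+d_n$ as in Lemma 1(3). Both $(d_n)$ and $(e_n)$ are weakly null.

Apply Lemma 2 to $u+e_n$. The function on its left side differs from $ae_n+hu$ by
$$(P_ra-a)(u+e_n)+\big[P_r((h-a)P_ru)-(h-a)u\big]+P_r\big((h-a)P_re_n\big).$$
The first two terms tend to zero in norm as $r\to1$, uniformly in $n$, because $(u+e_n)$ is diffuse. For fixed $r$, the third tends to zero as $n\to\infty$, because $P_r$ is compact. Therefore
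$$\|ae_n+hu\|\le\Lambda\|u+e_n\|+o(1).$$
Using Lemma 1, we obtain
$$\begin{aligned}
\|T(a)(f_n-u)+hu\|^p&=\|ae_n+hu\|^p+\|T(a)d_n\|^p+o(1)\\
&\le\Lambda^p\big(\|u+e_n\|^p+\|d_n\|^p\big)+o(1)\\
&=\Lambda^p\|f_n\|^p+o(1).\qquad∎
\end{aligned}$$

We turn this into a norm estimate by a convexity argument of the kind used by Kalton [9]. Choose $r_j\uparrow1$ and put
$$A_j=T(a)+\big(T(h)-T(a)\big)P_{r_j}.$$
These operators are compact perturbations of $T(a)$, and $A_ju\to hu$ for every $u\in H^p$. Let $R=\sup_j\|A_j\|<\infty$. Let $\Gamma$ be the closure, in the compact metrisable space $[-R,R]^{\mathbb N}$, of the set
$$\big\{(\operatorname{Re}\ell(A_jf))_{j\ge1}:\ f\in H^p,\ \ell\in(H^p)^*,\ \|f\|\le1,\ \|\ell\|\le1\big\}.$$

Take $\gamma\in\Gamma$. There are $f_n,\ell_n$ in the unit balls with $\gamma_j=\lim_n\operatorname{Re}\ell_n(A_jf_n)$ for every $j$. We may assume that $f_n\to u$ weakly. For fixed $j$,
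$$A_jf_n=T(a)(f_n-u)+A_ju+o(1).$$
Lemma 3 therefore gives $\gamma_j\le\Lambda+\|A_ju-hu\|$.

So the continuous functions $\gamma\mapsto(\gamma_j-\Lambda)_+$ are uniformly bounded and tend to zero pointwise on $\Gamma$. By dominated convergence, they tend to zero weakly in $C(\Gamma)$. Given $\varepsilon>0$, Mazur's theorem yields a finite convex combination with $\sum c_j(\gamma_j-\Lambda)_+\le\varepsilon$ on $\Gamma$. Hence $\|\sum c_jA_j\|\le\Lambda+\varepsilon$. Since $\sum c_jA_j-T(a)$ is compact,
$$\|T(a)\|_{e,p}\le\max\{\nu_p(a),\mu_p(a)\}.\tag{2}$$

## 4. The lower bound in Theorem A

Let $a\in L^\infty$, and let $A=T(a)+K$ with $K$ compact. We have to construct a function $h\in H^\infty$ from $A$. The first step develops the substitution $z\mapsto z^n$ used in [13].

**Lemma 4.** *Let $u\in H^p$, and let $G(\zeta,w)=\sum_j\varphi_j(\zeta)g_j(w)$ be a finite sum with $\varphi_j\in L^p$ and $g_j\in H^p_0$. Then*
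$$\|(Au)(\zeta)+a(\zeta)G(\zeta,w)\|_{L^p(\mathbb T^2)}\le\|A\|\,\|u(\zeta)+G(\zeta,w)\|_{L^p(\mathbb T^2)}.$$
*In particular, $\|a\|_\infty\le\|A\|$.*

*Proof.* By density, we may assume that the $\varphi_j$ are trigonometric polynomials and that the $g_j$ are polynomials vanishing at $0$. The functions $v_n(\zeta)=G(\zeta,\zeta^n)$ belong to $H^p$ for large $n$. They are uniformly bounded and weakly null. By Lemma 1(4) and the compactness of $K$,
$$\|Au+av_n\|\le\|A\|\,\|u+v_n\|+o(1).$$

For continuous $\Psi$ on $\mathbb T^2$ we have $\int\Psi(\zeta,\zeta^n)\,dm\to\iint\Psi\,dm\,dm$, as one checks on characters. It follows that $\|F(\zeta,\zeta^n)\|\to\|F\|_{L^p(\mathbb T^2)}$ whenever $F$ is a polynomial in $w$ with coefficients in $L^p$: approximate the coefficients by continuous functions. Applying this to both sides proves the inequality.

For the last assertion, take $u=0$ and $G=1_D(\zeta)w$ with $D$ an arbitrary measurable set. ∎

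For $|s|<\Lambda$ and $t\in\mathbb C$, define
$$\Phi_\Lambda(s,t)=\sup_{g\in H^p_0}\big(\|t+sg\|^p-\Lambda^p\|1+g\|^p\big).$$
This function is convex. Since $\|t+sg\|\le|s|\,\|1+g\|+|t-s|$, for each $\Lambda_0<\Lambda$ there is a constant $c$ such that
$$|t|^p-\Lambda^p\le\Phi_\Lambda(s,t)\le c(1+|t|^p)\qquad(|s|\le\Lambda_0).\tag{3}$$
Multiples of the functions $1+g$ are dense in $H^p$, and $\|1+g\|\ge1$. Hence, for $\delta\ge0$,
$$\Phi_\Lambda(s,t)\le\delta\quad\Longrightarrow\quad N_p(s,t)^p\le\Lambda^p+\delta.\tag{4}$$

**Lemma 5.** *Suppose that $\Lambda\ge\|A\|$ and $\Lambda>\|a\|_\infty$. If $u$ and $1/u$ belong to $H^\infty$, then*
$$\int|u|^p\,\Phi_\Lambda(a,Au/u)\,dm\le0.$$

*Proof.* Put $h=Au/u$. Let $(g_j)$ be dense in $H^p_0$, with $g_1=0$. Define $\Phi^{(n)}$ like $\Phi_\Lambda$, using only $g_1,\dots,g_n$. Let $j(\zeta)\le n$ be the least index at which the maximum defining $\Phi^{(n)}(a(\zeta),h(\zeta))$ is attained.

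Lemma 4 applies to $G(\zeta,w)=u(\zeta)g_{j(\zeta)}(w)$ and gives $\int|u|^p\Phi^{(n)}(a,h)\,dm\le0$. Let $n\to\infty$ and use monotone convergence. ∎

The analytic function $Au/u$ depends on the weight $|u|^p$. A minimax argument removes this dependence. Fix $\Lambda>\|A\|$ and $0<\varepsilon<1$, and set
$$\mathcal W=\Big\{W\in L^\infty:W\ge\varepsilon,\ \int W\,dm=1\Big\},\qquad\mathcal H=\{h\in H^p:\|h\|^p\le\Lambda^p/\varepsilon\},$$
$$J(h,W)=\int W\,\Phi_\Lambda(a,h)\,dm .$$
Both sets are convex, and $\mathcal H$ is weakly compact. The function $J$ is finite by (3), affine in $W$, and convex in $h$. By Fatou's lemma it is lower semicontinuous in $h$ for the norm topology, hence also for the weak topology. Under these hypotheses, Fan's minimax theorem [6] states that
$$\min_{h\in\mathcal H}\sup_{W\in\mathcal W}J(h,W)=\sup_{W\in\mathcal W}\min_{h\in\mathcal H}J(h,W).$$

Given $W\in\mathcal W$, let $u$ be an outer function with $|u|^p=W$. Then $u,1/u\in H^\infty$, so $h_W=Au/u$ belongs to $H^p$. By Lemma 5 and (3),
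$$\varepsilon\|h_W\|^p-\Lambda^p\le J(h_W,W)\le0 .$$
In particular, $h_W\in\mathcal H$. The minimax theorem now provides a single $h\in H^p$ such that $J(h,W)\le0$ for all $W\in\mathcal W$.

Take $W=\varepsilon+(1-\varepsilon)1_D/m(D)$, where $m(D)>0$. Since $\Phi_\Lambda\ge-\Lambda^p$,
$$\frac1{m(D)}\int_D\Phi_\Lambda(a,h)\,dm\le\frac{\varepsilon\Lambda^p}{1-\varepsilon}.$$
As $D$ is arbitrary, (4) gives $N_p(a,h)^p\le\Lambda^p/(1-\varepsilon)$ a.e. Also $|h|\le N_p(a,h)$, so $h\in H^\infty$. Letting $\varepsilon\to0$ and $\Lambda\downarrow\|A\|$, we get $\nu_p(a)\le\|A\|$.

Next, choose unit vectors $v_n\in z^nH^p$ with $\|T(a)v_n\|\to\mu_p(a)$. They are weakly null, so $Kv_n\to0$ and $\mu_p(a)\le\|A\|$. Together with (2), this proves Theorem A for $a\in L^\infty$.

Finally, if $a\in\bar z^kH^\infty$, then $T(a)f=af$ on $z^kH^p$, so $\mu_p(a)\le\|a\|_\infty$. Such symbols are dense in $C(\mathbb T)+H^\infty$, and $\mu_p$ is a continuous seminorm on $L^\infty$. Since $N_p(s,t)\ge|s|$, we have $\mu_p(a)\le\|a\|_\infty\le\nu_p(a)$ for all $a\in C(\mathbb T)+H^\infty$. This completes the proof of Theorem A. ∎

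## 5. The norm $N_p$ and the proof of Theorem B

Testing on $z$ and on $1$, and using $\|E\|=1$, gives
$$\max\{|s|,|t|\}\le N_p(s,t)\le|s|+|t-s|.\tag{5}$$
The map $f(z)\mapsto\overline{f(\bar z)}$ shows that $N_p$ and $\Phi_\Lambda$ are unchanged when both arguments are conjugated.

**Lemma 6.**

1. *If $p\ne2$, there is $c_p>0$ such that $N_p(s,t)\ge|s|+c_p|t-s|$. In particular, $b_p>1$.*
2. *As $p\to\infty$, $N_p(s,t)\to|s|+|t-s|$ uniformly on bounded sets.*
3. *Let $L\ge1$. For all $p$ sufficiently close to $2$, the conditions $|t|\le1$ and $|s-t|\le L(1-|s|)$ imply $N_p(s,t)\le1$.*

*Proof.* (1) For $g=z(1+\delta z)$ with $\delta>0$ small,
$$\int|g|^{p-2}\bar g\,dm=\int\bar z(1+\delta z)^{p/2-1}(1+\delta\bar z)^{p/2}\,dm=(p/2-1)\delta+O(\delta^3).$$
Fix $\delta$ so that this is nonzero. For small $c\in\mathbb C$, put $f=g+c$ and $\kappa(c)=\|f\|^{-p}\int|f|^{p-2}\bar f\,dm$. Pairing $sf+(t-s)c$ with $|f|^{p-2}\bar f$ gives
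$$N_p(s,t)\ge|s+(t-s)c\,\kappa(c)|.$$
Choose $\rho>0$ such that $|\kappa(c)-\kappa(0)|\le|\kappa(0)|/2$ when $|c|=\rho$. Then choose the argument of $c$ so that $s$ and $(t-s)c\,\kappa(0)$ lie on one ray from the origin. This gives the claim with $c_p=\rho|\kappa(0)|/2$.

(2) If $f$ is a disc automorphism, then $\|f\|_p=1$ and
$$\|sf+(t-s)f(0)\|_p\to|s|+|t-s|\,|f(0)|\qquad(p\to\infty).$$
Since $|f(0)|$ can be arbitrarily close to $1$, (5) gives pointwise convergence. By (5), the norms $N_p$ have a common Lipschitz constant, so the convergence is uniform on bounded sets.

(3) Write $|1+z|^4=1+4\operatorname{Re}z+Y(z)$, where $Y(z)=2|z|^2+(2\operatorname{Re}z+|z|^2)^2$. The inequality $(x+y)^2\le2x^2+2y^2$ gives
$$\tfrac29(|z|^2+|z|^4)\le Y(z)\le10(|z|^2+|z|^4).$$
Thus $Y(sz)\le Y(z)$ for $|s|\le1/7$. For such $s$, it follows that $\|1+sg\|_4\le\|1+g\|_4$ whenever $Eg=0$. So $E+s(I-E)$ is a contraction on $L^4$, and by duality on $L^{4/3}$. It is a contraction on $L^2$ for $|s|\le1$.

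Apply Stein's interpolation theorem [15] to the family $E+\sigma7^{-w}(I-E)$, where $|\sigma|\le1$ and $0\le\operatorname{Re}w\le1$. For $4/3\le p\le4$ this gives $N_p(s,1)\le1$ when $|s|\le r_p:=7^{-|2-4/p|}$. By rotation and convexity,
$$N_p(s,t)\le1\qquad(|s|\le r_p,\ |t|\le1).\tag{6}$$

Put $\lambda=2(2L+1)^2$, and take $p$ so close to $2$ that $r_p^2\ge1-1/(2\lambda)$. Let $(s,t)$ satisfy the hypotheses, and put $d=1-|s|\ge0$. If $d=0$, then $s=t$ and the claim is clear. If $d\ge1/\lambda$, it follows from (6).

Otherwise, $\theta=\lambda d$ lies in $(0,1)$. Rotate so that $t\ge0$. Then $1-t\le(L+1)d\le\theta$ and $|1-s|\le(2L+1)d$. Write
$$(s,t)=(1-\theta)(1,1)+\theta(s',t').$$
We have $t'\in[0,1]$ and
$$\theta(1-|s'|^2)=1-|s|^2-\frac{1-\theta}{\theta}|1-s|^2\ge d-\frac d2=\frac d2 .$$
Hence $|s'|\le r_p$. Now (6), the equality $N_p(1,1)=1$, and convexity finish the proof. ∎

**Lemma 7.** *Let $p\ne2$.*

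1. *$N_p(1,t)\ge b_p-(\operatorname{Re}t)_+$ for all $t\in\mathbb C$.*
2. *If $Q$ is a compact subset of $\{\operatorname{Re}t>0\}$, then $\max_{t\in Q}N_p(1,\varepsilon t)<b_p$ for all small $\varepsilon>0$.*

*Proof.* (1) By conjugation symmetry and convexity, $N_p(1,t)\ge N_p(1,\operatorname{Re}t)$. The function $x\mapsto N_p(1,x)$ on $\mathbb R$ is convex and $1$-Lipschitz. It equals $b_p$ at $0$ and $1<b_p$ at $1$. So it is at least $b_p$ for $x\le0$, and at least $b_p-x$ for $x\ge0$.

(2) Let $\phi(t)=\Phi_{b_p}(1,t)$, a finite convex function. For $f=1+g$ with $g\in H^p_0$,
$$\frac{\|t+g\|^p}{\|f\|^p}\le\min\Big\{b_p^p+\frac{\phi(t)}{\|f\|^p},\ \Big(1+\frac{|t-1|}{\|f\|}\Big)^p\Big\}.$$
Use the second bound when $\|f\|$ is large, and the first otherwise. This shows that $\phi(t)<0$ implies $N_p(1,t)<b_p$. Since $\phi(0)\le0$ and $N_p(1,0)=b_p$, we get $\phi(0)=0$. Also $\phi(1)=1-b_p^p<0$.

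As $\varepsilon\downarrow0$, the quotients $\phi(\varepsilon t)/\varepsilon$ decrease to a finite sublinear function $\psi(t)$. The convergence is locally uniform by Dini's theorem.

Apply Lemma 5 with $a=1$, $A=I-E$, $\Lambda=b_p$ and $u=(1-\varepsilon z)^{-1}$. Here $Au/u=\varepsilon z$, so
$$\int|1-\varepsilon\zeta|^{-p}\phi(\varepsilon\zeta)\,dm(\zeta)\le0 .$$
Dividing by $\varepsilon$ and passing to the limit gives $\int_{\mathbb T}\psi\,dm\le0$. But $\psi(\zeta)+\psi(-\zeta)\ge0$ by sublinearity. Thus $\psi$ is odd, and hence real-linear.

By conjugation symmetry, $\psi(t)=\psi(1)\operatorname{Re}t$, and $\psi(1)\le\phi(1)<0$. Therefore $\phi(\varepsilon t)<0$ on $Q$ for all small $\varepsilon$. The claim follows from the continuity of $N_p$. ∎

**Proof of Theorem B.** (a) Taking $h=0$ in Theorem A gives the bound. For the case of equality we use Poreda's theorem [12]: a nonzero continuous $a$ satisfies $\operatorname{dist}(a,H^\infty)=\|a\|_\infty$ if and only if it has constant modulus and negative winding number. (It is stated there for approximation by polynomials. Fejér means show that the two distances agree.)

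Suppose that $|a|\equiv1$ and $\nu_p(a)<b_p$. By Lemma 7(1), a minimiser $h$ satisfies $\operatorname{Re}(h\bar a)\ge\delta$ a.e. for some $\delta>0$. Then $\|a-\varepsilon h\|_\infty<1$ for small $\varepsilon>0$. So the winding number of $a$ is not negative.

Conversely, suppose that $a$ is not a unimodular function of negative winding number. Choose $h\in H^\infty$ with $k=\|a-h\|_\infty<1$, and put $k'=(1+k)/2$. Where $|a|\le k'$, we have $N_p(a,\varepsilon h)\le k'b_p+2\varepsilon$. Elsewhere, $h/a$ lies in the disc $Q=\{|t-1|\le k/k'\}$, and $N_p(a,\varepsilon h)\le N_p(1,\varepsilon h/a)$. Taking $\varepsilon$ small and using Lemma 7(2), we get $\nu_p(a)<b_p$.

(b) If (i) holds, Theorem A gives $h\in H^\infty$ with $N_p(a,h)\le1$ a.e. Then (5) and Lemma 6(1) give (iii). Theorem A and Lemma 6(3) show that (iii) implies (ii). Clearly (ii) implies (i).

(c) By Theorem A and (5),
$$\|T(a)\|_{e,p}\le\min_{h\in H^\infty}\big\||a|+|a-h|\big\|_\infty .$$
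By Lemma 6(2), the left side tends to the right side as $p\to\infty$. The right side equals $1$ exactly when (iii) holds with $L=1$. ∎

**Example: the essential norm is not local.** Every nonnegative continuous symbol satisfies $\|T(a)\|_{e,p}=\|a\|_\infty$. To see this, take $h\equiv\|a\|_\infty$ and use (5).

In contrast, $a(e^{i\theta})=\cos\theta$ satisfies $\|T(a)\|_{e,p}>1$ for every $p\ne2$. Indeed, (iii) would give $|1-h(e^{i\theta})|=O(\theta^2)$ near $\theta=0$. Unless $h\equiv1$, the function $1/(1-h)$ has positive real part and so belongs to $H^{1/2}$, which contradicts this estimate. Thus $h\equiv1$. The same argument at $\theta=\pi$ gives $h\equiv-1$, a contradiction.

Yet near each point, $\cos\theta$ agrees with a continuous symbol whose Toeplitz operator has essential norm at most $1$. One can use $\max\{\cos\theta,0\}$, $\min\{\cos\theta,0\}$, or a symbol of supremum norm at most $1/2$.

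**Proof of (1).** If $|s|=1$, then (1) says that $t=s$. This agrees with Lemma 6(1). So let $|s|<1$, and put
$$V(z)=|1+z|^4-|t+sz|^4,\qquad d=1-|s|^4,\qquad c=\frac{|s|^2\bar st-1}{d},$$
$$U(z)=|z-c|^2-\frac{2|s|^2|s-t|^2}{d^2}.$$
Completing the square gives
$$\partial\bar\partial V=4|1+z|^2-4|s|^2|t+sz|^2=d\,\partial\bar\partial(U^2).$$
So $V-dU^2$ is a harmonic polynomial of degree at most $4$. For $g\in H^4_0$, it follows that
$$\int V(g)\,dm=V(0)-d\,U(0)^2+d\int U(g)^2\,dm .$$

If $U(0)\ge0$, the last integral is smallest at $g=0$, because $\int U(g)\,dm=U(0)+\|g\|_2^2$. If $U(0)<0$, the integral vanishes when $g$ is a Möbius map onto the disc $\{U<0\}$ with $g(0)=0$. Hence
$$\min_{g\in H^4_0}\int V(g)\,dm=1-|t|^4-d\,(-U(0))_+^2 .$$
We have $N_4(s,t)\le1$ exactly when this minimum is nonnegative, which is (1). ∎

For $t=0$, condition (1) reduces to $|s|^8+|s|^4\le1$. This recovers the value of $b_4$ from [3].

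## 6. Proof of Theorem C

Let $1\le p<\infty$, let $X$ be $H^p$ or $L^p$, and let $K$ be compact on $X$. For a trigonometric polynomial $f\in X$, the functions $f(z^n)$ have the same distribution as $f$ and tend weakly to $Ef$. So their images under $K$ tend to $(Ef)K1$ in norm. It follows that
$$\|I-K\|_{X\to X}\ge\|I-E\|_{X\to X}-\|K1-1\|\tag{7}$$
(compare [13] and [14]). Thus $M(H^p)\ge b_p$, and $I-P_r$ and $I-F_n$ have norm at least $b_p$ on $H^p$.

If $\Lambda$ is admissible in the definition of $M^*(H^p)$, then $1$ lies in the weak closure of the convex set $\{K1:K\text{ compact},\ \|I-K\|\le\Lambda\}$. It therefore lies in the norm closure, and (7) gives $M^*(H^p)\ge b_p$.

Lemma 2, with $a=1$, $h=0$ and $\sqrt r$ in place of $r$, gives $\|I-P_r\|_{H^p\to H^p}\le b_p$. The operators $P_r$ are compact and tend strongly to $I$ as $r\to1$. If $p>1$, so do their adjoints, since every functional on $H^p$ is represented by a function in $L^q$. This proves the assertions about $M$, $M^*$ and $P_r$.

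It remains to bound $I-F_n$ on $H^1$. Let $\|f\|_1=1$, and factor $f=uv$ with $u,v$ unit vectors in $H^2$. Let $\Pi_j$ be the orthogonal projection onto polynomials of degree at most $j$. Comparing coefficients gives
$$F_nf=\frac1{n+1}\sum_{j=0}^n(\Pi_ju)(\Pi_{n-j}v).$$
Fix $j$, and put $u_0=\Pi_ju$, $v_0=\Pi_{n-j}v$, $u_1=u-u_0$ and $v_1=v-v_0$. Then
$$uv-u_0v_0=u_1(v_0+v_1/2)+(u_0+u_1/2)v_1 .$$
With $x=\|u_1\|_2$ and $y=\|v_1\|_2$, two applications of the Cauchy–Schwarz inequality give
$$\|uv-u_0v_0\|_1\le x\sqrt{1-\tfrac34y^2}+y\sqrt{1-\tfrac34x^2}\le\frac2{\sqrt3}.$$
Average over $j$. The matching lower bound is $b_1=2/\sqrt3$ [5]. ∎

## 7. Proof of Theorem D

The proof rests on a planar lemma. It is proved by unfolding a fan of triangles, as in Alexandrov's comparison arguments.

**Lemma 8.** *Let $x_i,y_i\in\mathbb R$ and $\rho_i>0$, $1\le i\le n$, satisfy*
$$(x_i-x_j)(y_i-y_j)<(\rho_i+\rho_j)^2\quad\text{for all }i,j.$$
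*Then there are $u_i\in\mathbb R^2$ with $|u_i|=\rho_i$ and $|u_i-u_j|^2\ge(x_i-x_j)(y_i-y_j)$ for all $i,j$.*

*Proof.* Draw an arrow $i\to j$ if $x_i<x_j$ and $(x_j-x_i)(y_j-y_i)>(\rho_i-\rho_j)^2$. Both $x$ and $y$ increase along arrows, so there are no directed cycles. For an arrow, put $d_{ij}=\sqrt{(x_j-x_i)(y_j-y_i)}$. There is a nondegenerate triangle with sides $\rho_i,\rho_j,d_{ij}$. Let $\theta_{ij}\in(0,\pi)$ be its angle opposite $d_{ij}$.

We claim that the angles along any directed path $i_0\to\dots\to i_k$ sum to less than $\pi$. Suppose not. Lay the triangles consecutively around the origin, starting from the point $(\rho_{i_0},0)$. Their outer edges form a polygonal line, which passes through a point $(-r,0)$ with $r>0$. Its length is therefore at least
$$(\rho_{i_0}+r)+|\rho_{i_k}-r|\ge\rho_{i_0}+\rho_{i_k}.$$
By the Cauchy–Schwarz inequality, however, its length is
$$\sum_{l=1}^kd_{i_{l-1}i_l}\le\sqrt{(x_{i_k}-x_{i_0})(y_{i_k}-y_{i_0})}<\rho_{i_0}+\rho_{i_k}.$$
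This contradiction proves the claim.

Let $\tau_j\in[0,\pi)$ be the largest angle sum over directed paths ending at $j$, including the trivial path. Put $u_j=\rho_j(\cos\tau_j,\sin\tau_j)$. If $i\to j$, then $\theta_{ij}\le\tau_j-\tau_i<\pi$, so $|u_i-u_j|\ge d_{ij}$. If no arrow joins $i$ and $j$, then
$$(x_i-x_j)(y_i-y_j)\le(\rho_i-\rho_j)^2\le|u_i-u_j|^2.\qquad∎$$

Let $S$ be as in Theorem D, acting on a probability space $(\Omega,\mathbf P)$. A real operator has the same norm on real and complex $L^p$, as one sees by averaging $|\operatorname{Re}(e^{i\theta}f)|^p$ over $\theta$. So it suffices to prove $\langle(I-S)f,g\rangle\le C_p$ for real simple functions with $\|f\|_p=\|g\|_q=1$.

Let $f$ and $g$ take the values $x_i$ and $y_i$ on the sets $D_i$ of a finite partition. The matrix $w_{ij}=\langle S1_{D_i},1_{D_j}\rangle$ is symmetric and positive semidefinite. Its entries are nonnegative, and its row sums are $\mathbf P(D_i)$. Fix $\varepsilon>0$ and define $\rho_i>0$ by
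$$\rho_i^2=C_p\Big(\frac{|x_i|^p}p+\frac{|y_i|^q}q\Big)+\varepsilon .$$

Let $\alpha,\beta>0$ with $\alpha+\beta=1$. Hölder's inequality gives
$$|x_i-x_j|\le(\alpha^{1-q}+\beta^{1-q})^{1/q}(\alpha|x_i|^p+\beta|x_j|^p)^{1/p}.$$
The same holds for $y$, with $p$ and $q$ exchanged. Multiplying the two inequalities and using Young's inequality, we get
$$\begin{aligned}
\alpha\beta(x_i-x_j)(y_i-y_j)&\le C_p(\alpha|x_i|^p+\beta|x_j|^p)^{1/p}(\alpha|y_i|^q+\beta|y_j|^q)^{1/q}\\
&<\alpha\rho_i^2+\beta\rho_j^2 .
\end{aligned}$$
The choice $\beta=\rho_i/(\rho_i+\rho_j)$ gives the hypothesis of Lemma 8. With the vectors $u_i$ from that lemma,
$$\begin{aligned}
\langle(I-S)f,g\rangle&=\tfrac12\sum_{i,j}w_{ij}(x_i-x_j)(y_i-y_j)\le\tfrac12\sum_{i,j}w_{ij}|u_i-u_j|^2\\
&=\sum_i\mathbf P(D_i)\rho_i^2-\sum_{i,j}w_{ij}\,u_i\cdot u_j\le C_p+\varepsilon .
\end{aligned}$$
The last step uses positive semidefiniteness. Letting $\varepsilon\to0$ proves the upper bound.

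The Fejér and Poisson kernels are nonnegative, have integral $1$, and have nonnegative Fourier coefficients. So the upper bound applies to $F_n$ and $P_r$. The matching lower bound is (7). ∎
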